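\documentclass[twocolumn,aps,notitlepage,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\begin{document}
\title{Exact Heralded Quantum Computation in a Neutral Atom Decoherence Free Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{neutral atom quantum computing, decoherence free subspace, erasure errors}

\begin{abstract}
We construct a universal set of Rydberg gates that turns collective
noise entirely into erasures. Qubits are stored in a two-atom
Decoherence Free Subspace (DFS), and each gate includes a local check of
the atomic levels. In the blockade limit, passing the check guarantees
that exactly the intended unitary has been applied, whatever the
strength and time dependence of the common level shifts and of the laser
amplitude and phase noise. The entangling gate needs ten pulses and lasts
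$31/\Omega$ at Rabi frequency $\Omega$. After describing the system and
building the gates, we show that the rejection probability due to static
errors can be suppressed to any order, and that no entangling gate is
exact without a check. Finally, we derive the scaling of the finite
blockade corrections and compare with earlier gates.
\end{abstract}
\maketitle

\section{Introduction}

A quantum computer has to protect its qubits both while they are stored
and while they are processed \cite{NC00}. When several qubits feel the
same perturbation, storage can be made perfect by encoding into a
Decoherence Free Subspace (\emph{DFS}) \cite{ZR97,DG97}. Processing is
equally immune if the control Hamiltonian commutes with the perturbation
\cite{BKLW00}. Neutral atoms, however, are entangled by laser excitation
to a Rydberg level \cite{JCZRCL00}, and this excitation does not commute
with the fluctuations of that level.

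Brion \emph{et al.} \cite{BPMCS07} built universal DFS gates for such
atoms by exciting the Rydberg level only virtually. As they noted, the
noise still enters through the detunings. Their conditional phase gate
is moreover a fourth-order process, which lasts almost a millisecond and
is sensitive to the interaction strength.

Much has since been learned about robust gates on unencoded atoms.
Jandura \emph{et al.} \cite{JTP23} proved that a gate which couples only
one qubit state to the Rydberg level cannot be first-order insensitive
to detuning. Jia \emph{et al.} \cite{Jia26} and Bataille \emph{et al.}
\cite{BNE26} have recently circumvented this obstruction with echoes,
which cancel quasi-static detunings to first order. Another approach is
to convert errors into detected \emph{erasures}, which are much easier
to correct \cite{WKPT22}. The Rydberg gates designed for this purpose
remove the leading undetected error
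\cite{JTP23,FBP23,Sun25}, as do the bosonic gates of Ref.~\cite{Tsu23}.
Campbell's certified trapped ion gates \cite{Cam20} remove common pulse
area errors exactly, but do not address level shifts.

In this paper, we give universal Rydberg gates on the DFS of
Ref.~\cite{BPMCS07} whose undetected error \emph{vanishes identically}
under arbitrary collective dephasing and collective laser noise. To our
knowledge, no earlier Rydberg gate set has this property. In
Sec.~\ref{Model}, we specify the system and the errors. In
Sec.~\ref{Gates}, we introduce four primitives and combine them into
exact gates. In Sec.~\ref{Analysis}, we study duration, erasure
probability and finite blockade, and compare with earlier work. We
conclude in Sec.~\ref{Conclusion}. All our results are analytical.

\section{A multilevel neutral atom register \label{Model}}

We use five ground levels $\ket0,\dots,\ket4$, for instance among the
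eight hyperfine sublevels of $^{87}$Rb, and a single Rydberg level
$\ket r$. A \emph{pulse on line $k$} couples $\ket k$ to $\ket r$ in a
group of two or four neighbouring atoms. With $\hbar=1$, the Hamiltonian
of the group is
\begin{align}
\widehat H(t)={}&\sum_j\left[\frac{\Omega(t)}{2}e^{i\vartheta_j}
\ket r\!\bra k_j+\text{h.c.}\right]\nonumber\\
&+\sum_{j,l}\epsilon_l(t)\ket l\!\bra l_j
+\sum_{i<j}\Delta_{ij}\ket{rr}\!\bra{rr}_{ij},
\label{Ham}
\end{align}
where $l$ runs over all six levels. Pulses are applied one after the
other, and different groups are driven either at different times or far
apart.

The errors we consider are \emph{collective}: the functions $\Omega(t)$
and $\epsilon_l(t)$ are the same for all atoms of the group, and are
otherwise arbitrary integrable functions. The shifts $\epsilon_l$
contain the dephasing of Ref.~\cite{BPMCS07}, together with detunings
and light shifts. The complex function $\Omega$ contains laser intensity
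and phase noise, as well as timing errors. As in Ref.~\cite{BPMCS07},
spontaneous emission is described as loss, by
$\mathrm{Im}\,\epsilon_r=-\gamma/2$. The phase offsets $\vartheta_j$ are
constant during a pulse and vanish unless otherwise stated. They are the
only control parameters that must be accurate.

A \emph{check} asks of each atom whether it is in a prescribed set of
ground levels, without distinguishing between these levels. Measurements
of this type are used for erasure conversion \cite{WKPT22,Ma23}, and we
take them to be ideal. If an atom fails or has been lost, the operation
is rejected and an erasure is recorded. We call \emph{accepted map} the
unnormalized evolution operator $K$ associated with passing all checks.

Until Sec.~\ref{Limits} we assume perfect blockade,
$\Delta_{ij}\to\infty$, so that a group contains at most one Rydberg
excitation. This is also the limit used to design the pulses of
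Refs.~\cite{JTP23,FBP23,BNE26}.

\section{Exact protection against collective errors in a \emph{DFS}
\label{Gates}}

\subsection{Storage of the information}

For two distinct levels $u,v$, let $\mathcal C_{uv}$ be the two-atom
space with logical basis
\[
\ket{0_L}=\ket{uv},\qquad \ket{1_L}=\ket{vu}.
\]
Between pulses both states acquire the factor
$e^{-i\int(\epsilon_u+\epsilon_v)dt}$, so $\mathcal C_{uv}$ is a DFS.
Qubits are stored in $\mathcal C_{01}$, as in Ref.~\cite{BPMCS07}, and
are initialized and read out in the basis above. We write $X,Z$ for the
logical Pauli operators and
$\ket\pm=(\ket{0_L}\pm\ket{1_L})/\sqrt2$.

Two properties of Eq.~(\ref{Ham}) hold for every realization of the
noise.

\emph{Exchange.} Without offsets, the pulses and the checks commute with
the exchange of the two atoms. On $\mathcal C_{uv}$ this exchange is $X$.

\emph{Counting.} If a ground level $k$ is initially empty and line $k$
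is pulsed only once, then $k$ never holds more than one atom. Indeed,
let $N_l$ be the number of atoms in level $l$. The pulse on line $k$
conserves $N_k+N_r$, which is at most one when it starts, and all other
pulses conserve $N_k$. The same mechanism underlies collective encoding
\cite{BMS07}.

\subsection{Heralded physical primitives \label{Prim}}

Let $u,v,u',v'$ be distinct ground levels. We use the following four
operations on two atoms, each of which ends with a check.
\begin{center}
\begin{tabular}{llll}
\hline\hline
 & input & lines pulsed & accepted\\
\hline
transfer & $\mathcal C_{uv}$ & $u,u'$ & $u',v$\\
splitting $S$ & $\ket{uu}$ & $u,u',u,v'$ & $u',v'$\\
rotation $R$ & $\mathcal C_{uv}$ & $u,v,u',v,v'$ & $u',v'$\\
merging $M$ & $\mathcal C_{uv}$ & $u,v$ & $v$\\
\hline\hline
\end{tabular}
\end{center}
Throughout, $c$ denotes a complex number which may depend on the noise
but not on the input state. Its value changes from one formula to the
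next.

In a transfer, the offsets $\vartheta_1,\vartheta_2$ are applied during
the first pulse only. The atom in $v$ is a spectator. The other atom is
accepted only if the first pulse excites it and the second takes it to
$u'$. The amplitude for this is the same on both sites, except for the
factor $e^{i\vartheta_j}$. The accepted map from $\mathcal C_{uv}$ to
$\mathcal C_{u'v}$ is therefore
\begin{equation}
c\;\mathrm{diag}\left(e^{i\vartheta_1},e^{i\vartheta_2}\right).
\label{Transfer}
\end{equation}
This is a certified gate in the sense of Ref.~\cite{Cam20}. The atom in
$v$ can be moved in the same way. Transfers without offsets thus change
the two levels of the code at will, while acting as a multiple of the
identity on the qubit. We insert them tacitly wherever needed.

In $S$ and $R$, the lines $u'$ and $v'$ are each pulsed once. By
counting, the accepted state contains neither $\ket{u'u'}$ nor
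$\ket{v'v'}$, so it lies in $\mathcal C_{u'v'}$. This is reminiscent of
double heralding \cite{BK05}. In $M$, the only accepted state is
$\ket{vv}$. Exchange symmetry then fixes the form of the three maps:
\begin{gather}
S:\ \ket{uu}\mapsto c\ket+,\qquad M=c\ket{vv}\!\bra+,\nonumber\\
R=p\ket+\!\bra+ + m\ket-\!\bra- .
\label{Forms}
\end{gather}
The complex numbers $p$ and $m$ depend on the noise. Thus $R$ is a
rotation about an exact axis, with an unreliable angle.

Equations~(\ref{Transfer}) and (\ref{Forms}) hold for any pulse shapes.
We now choose \emph{nominal} pulses that are always accepted in the
absence of errors. They are resonant $\pi$ pulses, with three
exceptions. The first pulse of $S$ and the last pulse of $M$ have area
$\pi/\sqrt2$, since they drive the collective transition
$\ket{kk}\leftrightarrow(\ket{rk}+\ket{kr})/\sqrt2$ with Rabi frequency
$\sqrt2\,\Omega$. The second pulse of $R$ is a detuned cycle on this
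transition, as in Ref.~\cite{Lev19}, with
\begin{equation}
\epsilon_r=-\delta=-\sqrt{2/3}\;\Omega,\qquad
t=\sqrt{3/2}\;\pi/\Omega .
\label{Cycle}
\end{equation}
Here $\sqrt{2\Omega^2+\delta^2}\,t=2\pi$ and $\delta t=\pi$. The
symmetric state is therefore multiplied by $-e^{i\delta t/2}=-i$, and
the uncoupled antisymmetric state by $e^{i\delta t}=-1$. The other
pulses of $R$ realize $\ket{uv}\to\ket{rv}$ and
$\ket{rv}\to\ket{u'v}\to\ket{u'r}\to\ket{u'v'}$. Nominally, then,
\begin{equation}
|c|=|m|=1,\qquad p=im .
\label{Nominal}
\end{equation}

\subsection{Construction of the exact universal gates}

Equation~(\ref{Transfer}) already gives every phase gate
$P(\varphi)=\mathrm{diag}(1,e^{i\varphi})$, including the $\pi/8$ gate.
The other gates have to be built so that $p$ and $m$ appear only in an
overall factor.

Consider two logical qubits $A$ and $B$ in $\mathcal C_{01}$. We
illuminate all four atoms, never pulse line $0$, and add level $0$ to
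every accepted set. In a logical basis state $\ket{a,b}$, one atom of
each pair is in level $0$. These two atoms contribute a factor that does
not depend on $a$ and $b$. The other two start in $\ket{11}$, and we call
them \emph{active}. Whichever atoms they are, they obey the same
Hamiltonian apart from the offsets. We may thus apply the primitives to
the active atoms, ordered as $(A,B)$, using the levels $1$ to $4$.

Give the offsets $0$ and $\pi$ to the atoms of $A$ that are active for
$a=0$ and $a=1$, respectively. Likewise give $\pi/2$ and $-\pi/2$ to the
atoms of $B$. With $z_a=(-1)^a$, $z_b=(-1)^b$ and $z=z_az_b$, a transfer
then acts on the active atoms as a multiple of
\[
G=\mathrm{diag}(z_a,iz_b)=z_ae^{i\pi z/4}\,Q^\dagger,\quad
Q=\frac{1+izZ}{\sqrt2}.
\]
Reversing the offsets gives $G^\dagger$. Our entangling gate is the
sequence
\begin{equation}
M\,G^\dagger R_2\,G\,R_1\,G^\dagger S,
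\label{Sequence}
\end{equation}
read from right to left and ending in $\ket{11}$. The rotations $R_j$
have unrelated parameters $p_j,m_j$. By Eq.~(\ref{Forms}), the sequence
multiplies $\ket{a,b}$ by
\[
c\,z_ae^{-i\pi z/4}\bra+QR_2Q^\dagger R_1Q\ket+ .
\]
In the basis $(\ket+,\ket-)$ we have
\begin{align*}
R_1Q\ket+&=\tfrac1{\sqrt2}\,(p_1,\ izm_1),\\
Q^\dagger R_1Q\ket+&=\tfrac12\,\bigl(p_1+m_1,\ iz(m_1-p_1)\bigr).
\end{align*}
Applying $R_2$ and $\bra+Q$ and using $z^2=1$, we find that the matrix
element equals
\begin{equation}
f=\frac{p_2(p_1+m_1)+m_2(p_1-m_1)}{2\sqrt2}.
\label{f}
\end{equation}
\emph{It does not depend on $a$ or $b$.} The reason is that exchanging
the active atoms reverses the sign of $z$ in $Q$, while leaving $\ket+$
and the $R_j$ unchanged. The accepted map is therefore
\begin{equation}
K=cf\,Z_A\,e^{-i\pi Z_AZ_B/4}\propto\mathrm{diag}(1,i,-i,-1).
\label{K}
\end{equation}
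Following it with $P(\pi/2)$ on $A$ and $P(-\pi/2)$ on $B$ gives
$CZ=\mathrm{diag}(1,1,1,-1)$. For the nominal values (\ref{Nominal}),
$|f|=|-2+2i|/(2\sqrt2)=1$, so the gate is always accepted in the absence
of errors. The two rotations play the role of oblivious amplitude
amplification \cite{BCCKS14}: an error in them changes only the
probability of success.

For the Hadamard gate $H$, let $A$ hold the state $\ket\psi$ and let $B$
be a spare pair in $\ket{11}$. We now apply the primitives to the
logical pairs themselves. Splitting $B$ and applying $CZ$ gives, as in
one-bit teleportation \cite{ZLC00}, a multiple of
$(\ket{e_+}+\ket{e_-})/\sqrt2$, where
\[
\ket{e_+}=\ket+\otimes H\ket\psi,\qquad
\ket{e_-}=\ket-\otimes XH\ket\psi .
\]
A rotation $R_1$ of $A$ multiplies these two states by $p_1$ and $m_1$.
Next we apply $CZ$, a rotation $R_2$ of $B$, and $CZ$ again. Up to a
factor, these three steps amount to
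\[
\tfrac12(p_2+m_2)+\tfrac12(p_2-m_2)\,Z_AX_B ,
\]
and $Z_AX_B$ interchanges $\ket{e_+}$ and $\ket{e_-}$. The coefficient
of $\ket{e_+}$ is now
\[
\frac{(p_2+m_2)p_1+(p_2-m_2)m_1}{2\sqrt2}=f .
\]
Merging $A$ annihilates $\ket{e_-}$. It leaves $B$ in the state
$cf\,H\ket\psi$, and $A$ becomes the new spare pair. Once more $|cf|=1$
for nominal pulses. By linearity the same holds when $A$ is entangled
with other qubits.

The gates $P(\pi/4)$, $H$ and $CZ$ are universal \cite{NC00}, so we have
proved our main result.

\medskip\noindent
\emph{Under perfect blockade, consider any circuit of these gates, with
ideal unitary $U$. For every choice of the functions $\Omega(t)$ and
$\epsilon_l(t)$, the accepted map is $K=cU$, where $c$ is a number. For
the nominal pulses, $|c|=1$.}
\medskip

\noindent
An accepted gate thus has unit fidelity, and the erasure probability
$1-|c|^2$ is independent of the logical state. Both properties survive
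averaging over the noise, whatever its statistics. In this respect the
gates resemble the path-independent gates of Ref.~\cite{Ma20}.

\section{Error analysis \label{Analysis}}

\subsection{Performance of the exact gates \label{Perf}}

The sequence (\ref{Sequence}) can be shortened to ten pulses, grouped in
four stages, on the lines
\begin{equation}
(1,2,1),\quad(2,3,2),\quad(3,4,3),\quad(4).
\label{Ten}
\end{equation}
The offsets that define $G$ are applied throughout stages 2 and 4. A
single check at the end accepts the levels $0$ and $4$.

To see that this gate is exact, consider the end of stage $k=1,2,3$. The
lines $1,\dots,k$ are never pulsed again, so only states in which these
levels are empty can be accepted. The ground levels above $k+1$ are
still empty, and $N_{k+1}\le1$ by counting. Since $N_r\le1$, the active
atoms must be in $\mathcal C_{r,k+1}$. By exchange symmetry, the four
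stages without offsets act between these spaces as $S$, $R_1$, $R_2$ and
$M$. The offsets conjugate a stage by
$\exp(i\sum_j\vartheta_j\ket r\!\bra r_j)$, which equals $G$ on
$\mathcal C_{r,k+1}$ and leaves $\ket{44}$ unchanged. We recover
Eqs.~(\ref{Sequence}) and (\ref{K}), with the output in
$\mathcal C_{04}$.

Nominally, the first and last pulses have area $\pi/\sqrt2$, stages 2
and 3 begin with the cycle (\ref{Cycle}), and the other six pulses are
$\pi$ pulses. Two successive $\pi$ pulses take $\ket{r,k}$ to
$\ket{k+1,r}$, which reverses the sign of $p_j/m_j$. Equation~(\ref{f})
with $p_j=-im_j$ again gives $|f|=1$. The duration is
\begin{equation}
T=(6+\sqrt2+\sqrt6)\,\pi/\Omega\approx31.0/\Omega .
\end{equation}
The mean Rydberg population is $1/2$ during the resonant pulses. During
a cycle, half of the population is in the symmetric state, which spends
a fraction $3/8$ of the time in $\ket{kk}$. The integrated Rydberg
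population is thus
\begin{equation}
T_r=\left(3+\frac1{\sqrt2}+\frac{13\sqrt6}{16}\right)\frac\pi\Omega
\approx\frac{17.9}{\Omega},
\end{equation}
and decay causes erasures with probability $\gamma T_r$ to first order.

For the other errors, let $\delta\widehat H$ be the deviation from the
nominal Hamiltonian of the active atoms, up to a real multiple of the
identity, and put $\eta=\int\Vert\delta\widehat H\Vert dt$. By Duhamel's
formula the final state is within $\eta$ of the nominal one. In the
absence of decay, the erasure probability is therefore at most $\eta^2$.

For static errors, the erasures can be suppressed to any order. Suppose
that $\gamma=0$, and that the error in each $\epsilon_l$ and the relative
amplitude error of each line are constant. Return to the primitives of
Sec.~\ref{Prim} and replace the cycle (\ref{Cycle}) by two inversions of
the collective transition. Choose the laser phase of the second one so
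as to add a phase $\chi$ to the symmetric state. Call the result
$R(\chi)$, including the transfers that restore the initial levels. Use
as rotation the echo
\[
Z\,R(0)\,Z\,R(\pi/2),
\]
with $Z$ given by Eq.~(\ref{Transfer}). This is still diagonal in
$\ket\pm$, so the gates remain exact for arbitrary noise.

Every pulse is now a two-level inversion. If all inversions are
complete, with whatever phases the static errors produce, $R(\chi)$ has
eigenvalues $(e^{i\chi}p_0,m_0)$ with $|p_0|=|m_0|=1$. Conjugation by
$Z$ interchanges the eigenvalues, so the echo has eigenvalues
$p_0m_0\,(i,1)$. Equation~(\ref{Nominal}) then holds and nothing is
rejected.

Now let each inversion fail with probability at most $q$. Deleting the
diagonal elements of its $2\times2$ propagator and normalizing the
others yields a complete inversion, at distance at most
$(2-2\sqrt{1-q})^{1/2}\le\sqrt{2q}$. These distances add up along a gate
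made of $L$ inversions. Hence
\begin{equation}
1-|c|^2\le2L^2q .
\label{Static}
\end{equation}
Repeating a pulse five times with the phases $(0,5,2,5,0)\pi/6$ turns
its failure probability $q$ into $O(q^3)$ \cite{GSHV14}. Such a
composite pulse acts on one line, so it counts as a single pulse in
Sec.~\ref{Gates}. After $n$ concatenations, static errors of relative
size $\xi$ give an erasure probability $O(\xi^{2\cdot3^n})$. The gates
are then robust to arbitrary order \emph{even if every rejection is
counted as a failure}.

A nearly exact entangling gate also exists with only the levels
$0,1,r$. Omit the six $\pi$ pulses from (\ref{Ten}), apply the remaining
four pulses on line $1$, and accept the levels $0$ and $1$. This takes
$12.1/\Omega$. At each of the three switching times, the active atoms
are either in $\mathcal C_{r1}$ or in $\ket{11}$. The paths that are in
$\mathcal C_{r1}$ at all three times give exactly Eq.~(\ref{K}). Any
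other accepted path first departs from the intended sequence of spaces
in some pulse $i$, and first rejoins it in a pulse $j>i$. Both steps
have zero nominal amplitude, so their norms are at most $\eta_i$ and
$\eta_j$, the contributions of these pulses to $\eta$. Consequently
$K=cU+E$ with $\Vert E\Vert\le\sum_{i<j}\eta_i\eta_j\le\eta^2/2$.

In general, if $K=cU+E$ and a state is accepted with probability
$P_{\rm acc}$, its fidelity after acceptance obeys
\begin{equation}
1-F\le\Vert E\Vert^2/P_{\rm acc},
\label{Fid}
\end{equation}
because only $E$ contributes orthogonally to the ideal output. The
three-level gate therefore has $1-F\le\eta^4/(4P_{\rm acc})$ for
collective noise of any time dependence.

\subsection{Finite blockade and other limits \label{Limits}}

Let the active atoms have a large but finite shift $\Delta_{rr}$,
constant during the gate. Take the $\epsilon_l$ bounded and $\Omega$
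piecewise continuously differentiable, all independent of $\Delta_{rr}$.
Write $\widehat H=\Delta_{rr}\Pi+\widehat H_0$ with
$\Pi=\ket{rr}\!\bra{rr}$, and set
\[
w=\Pi\widehat H_0(1-\Pi),\qquad Y=(w-w^\dagger)/\Delta_{rr}.
\]
Since $[Y,\Delta_{rr}\Pi]=-(w+w^\dagger)$, the change of frame $e^Y$
turns the Hamiltonian into
\begin{equation}
\Delta_{rr}\Pi+\widehat H_d+\widehat H_1/\Delta_{rr}+O(\Delta_{rr}^{-2}).
\label{Frame}
\end{equation}
Here $\widehat H_d$ is the block-diagonal part of $\widehat H_0$, and
$\widehat H_1$ does not depend on $\Delta_{rr}$. A jump of $\Omega$
contributes a factor $1+O(\Delta_{rr}^{-1})$, whose first-order term is
off-diagonal. It follows that entering or leaving $\ket{rr}$ has
amplitude $O(\Delta_{rr}^{-1})$. It also follows that the evolution
within the blockaded space has the form
$U_0+U_1/\Delta_{rr}+O(\Delta_{rr}^{-2})$, with $U_0,U_1$ independent of
$\Delta_{rr}$.

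Suppose first that the four shifts between an atom of $A$ and an atom of
$B$ are equal. For an isotropic interaction, this is the case when the
pairs occupy the diagonals of a square. Exchange symmetry and the
independence of $a,b$ then remain exact, and only the conditions
$N_r\le1$ and counting can fail. Counting fails only if the atoms are in
$\ket{rr}$ when the relevant pulse starts. Every path omitted from our
derivations therefore passes through $\ket{rr}$ at a switching time. It
must both enter and leave that state, so $E=O(\Delta_{rr}^{-2})$ and, by
Eq.~(\ref{Fid}), $1-F=O(\Delta_{rr}^{-4})$.

More is true if the $\epsilon_l$ and $\Omega$ are smooth, and $\Omega$
vanishes with all its derivatives at the ends of each pulse. The change
of frame can then be iterated, as in adiabatic perturbation theory
\cite{Nen93}. Each step lowers the off-diagonal part by a factor
$O(\Delta_{rr}^{-1})$ and reduces to the identity at the switching
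times. In this case $1-F$ decreases faster than any power of
$1/\Delta_{rr}$.

If displacements of the atoms make the four shifts differ by a relative
amount $s$, the term $U_1/\Delta_{rr}$ depends on $a,b$, and
$E=O(s\Delta_{rr}^{-1}+\Delta_{rr}^{-2})$. These are asymptotic
statements. We have not evaluated their constants for a particular
experiment.

The same change of frame shows that the check is indispensable.
Consider any fixed sequence of bounded, piecewise smooth pulses, with no
checks, and allow arbitrary single-atom drives between ground levels.
Add a static shift $\epsilon$ to the Rydberg level, and let
$K(\epsilon)$ be the block of the evolution between the input and output
codes of two logical qubits. Suppose that $K(\epsilon)=c(\epsilon)U$
with $|c(\epsilon)|=1$ for all $\epsilon$ in some open interval. Since
$K$ is an entire function of $\epsilon$, both identities extend to all
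real $\epsilon$. Now use Eq.~(\ref{Frame}) with $\epsilon N_r$ in place
of $\Delta_{rr}\Pi$, and with $w$ the part of the drive that raises
$N_r$. As $\epsilon\to\infty$ the Rydberg level decouples, and
$K(\epsilon)$ tends to a product $K_A\otimes K_B$. So $U$ is itself a
product. \emph{No entangling gate of this kind is both deterministic and
exact on an interval of detunings.}

Finally, our gates do not protect against errors outside
Eq.~(\ref{Ham}). These include independent Doppler shifts, intensity
differences within a group, wrong offsets, transitions on unwanted
lines, faulty checks, and decay back into accepted levels. By Duhamel's
formula, a Hamiltonian error $\widehat H'$ of this kind contributes at
most $\int\Vert\widehat H'\Vert dt$ to $\Vert E\Vert$, however strong
the collective noise is.

\subsection{Comparison with earlier gates}

The conditional phase gate of Ref.~\cite{BPMCS07} lasts $939\ \mu$s, and
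its larger Rabi frequency is $2\pi\times3.93$ MHz. At this Rabi
frequency the pulses (\ref{Ten}) last $1.25\ \mu$s, about $750$ times
less, not counting the check. No value of the interaction has to be
tuned. For the linewidth $\gamma/2\pi=5$ kHz used there, we find
$\gamma T_r\approx2.3\%$. For comparison, lowest-order perturbation
theory gives that gate a Rydberg population of $2.1\times10^{-3}$, and
hence a decay probability of about $6\%$.

The composite gates of Ref.~\cite{BNE26} need $28.7/\Omega$ to cancel a
common static detuning to first order, and $46.5/\Omega$ to cancel a
static amplitude error as well. In $31.0/\Omega$, the sequence
(\ref{Ten}) removes the undetected part of both errors to all orders,
for any time dependence. Its erasure probability is still quadratic in
the errors. The longer version leading to Eq.~(\ref{Static}) suppresses
this too, beyond the first-order cancellation of
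Refs.~\cite{Jia26,BNE26}.

These gains have a price. We need two atoms per qubit, five ground
levels, site-dependent laser phases and checks. The Hadamard gate uses a
spare pair and three $CZ$ gates. Our $T_r$ is about six times the value
$2.96/\Omega$ of the time-optimal gate \cite{JTP23}, whereas the factor
is $2.2$ for the detuning-robust gate of Ref.~\cite{BNE26}. The gate of
Ref.~\cite{Jia26} also tolerates, to first order, different detunings on
the two atoms. Our gates are therefore suited to situations where
undetected collective errors dominate.

\section{Conclusion \label{Conclusion}}

We have shown that the immunity of a neutral atom DFS to collective noise
can be extended from storage to universal computation. Under perfect
blockade, exchange symmetry and a counting argument make every accepted
gate exact, even though the Rydberg level is resonantly excited and
fluctuates arbitrarily. The noise only causes erasures. These cannot be
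eliminated altogether, but their static part can be suppressed to any
order.

Several questions remain. One is to find the least Rydberg time
compatible with exactness, and in particular a shorter Hadamard gate.
Another is to use the freedom in the pulse shapes, which is unrestricted
in Sec.~\ref{Gates}, to cancel Doppler shifts and other non-collective
errors as well.

\end{document}
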